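# Long isomonodromy transformations of linear difference systems: domain, degree, and Borodin's continuum limit conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin constructed an isomonodromic birational action of $\mathbb Z^{m(n+1)-1}$ on generic systems $Y(z+1)=A(z)Y(z)$, where $A$ is an $m\times m$ matrix polynomial of degree $n$. We prove that the element $\lambda$ acts with degree at most $m^2\|\lambda\|^2+1$, so the action has zero algebraic entropy for all $m,n$. We also prove that, after a correction of size at most $n(m-1)/2$, every lattice element acts on every irreducible system. We then settle Borodin's conjecture that long transformations converge to the Schlesinger flow. If the singular points do not pass through one another, it holds for all initial data, with a rate, and beyond movable poles. If they do, it is false. In that case we identify the subsequential limits by a Yang–Baxter refactorization of the monodromy matrices.

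## 1. Known and new results

### 1.1 Setting

Let $m\ge2$, $n\ge1$ and $A(z)=A_0z^n+\dots+A_n$, where $A_0=\operatorname{diag}(\rho_1,\dots,\rho_m)$ is fixed and has distinct nonzero entries. Assume that the roots $a_1,\dots,a_{mn}$ of $\det A$ are distinct modulo $\mathbb Z$. Put $\theta_j=(A_1)_{jj}/\rho_j$. Up to a common constant, these are the exponents $d_j$ of [B]. Let $\mathcal M(a,\theta)$ be the variety of such $A$, and let
$$\Lambda=\Big\{\lambda=(\kappa,\delta)\in\mathbb Z^{mn}\times\mathbb Z^m:\ \sum\kappa_i+\sum\delta_j=0\Big\}.$$

There is a formal series $\hat Y=I+O(1/z)$, unique up to a diagonal right factor, such that $D(z)=\hat Y(z+1)^{-1}A(z)\hat Y(z)$ is diagonal. A *$\lambda$-multiplier* for $A$ is a matrix $R\in GL_m(\mathbb C(z))$ such that

- $R\hat Yz^{-\delta}=I+O(1/z)$, where $z^\delta=\operatorname{diag}(z^{\delta_j})$;
- $T_\lambda A:=R(z+1)A(z)R(z)^{-1}$ is a polynomial whose determinant has the roots $a_i+\kappa_i$.

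Then $T_\lambda A\in\mathcal M(a+\kappa,\theta+\delta)$. When the ratios $\rho_i/\rho_j$ are not real, the first condition says that $R$ carries Birkhoff's canonical solutions to canonical solutions. Thus $T_\lambda$ is Borodin's transformation. Let $\mathcal D_\lambda\subset\mathcal M(a,\theta)$ be the set of $A$ that have a $\lambda$-multiplier.

### 1.2 Previous results

The main theorem of [B], Theorem 2.1, states that $\mathcal D_\lambda$ contains a nonempty Zariski open set and that $T_\lambda$ is birational. Its proof composes elementary steps. This bounds the degree only exponentially in $\|\lambda\|$, and says nothing about a given $A$.

Krichever [K] treated rational coefficients and real ratios $\rho_i/\rho_j$. Arinkin and Borodin [AB1, AB2] interpreted the action as modifications of vector bundles and defined a tau function that vanishes when the modified bundle is nontrivial. Rains [R] developed a general moduli theory of such actions. Vyugin and Levin [VL] showed that prescribed exponents can be attained if the roots may move by unspecified integers. Quadratic degree bounds are known for the two-dimensional discrete Painlevé equations [T].

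For the continuum limit, Borodin proved convergence for a *fixed* lattice element [B, Theorem 5.3]. For elements of size $1/h$, where $h$ is the small parameter, he checked formal convergence of the equations and conjectured convergence of the solutions [B, Conjecture 5.1]. Related limit theorems concern monodromy matrices [K], second differences of $\log\tau$ [AB2], and $q$-analogues: $q$-Painlevé VI [DH] and generic systems of degree one [LTX]. I know of no earlier proof or disproof of the conjecture.

### 1.3 The action

Call $A$ *reducible* if $A(z)V(z)=V(z+1)$ for some subspace $0\ne V\subsetneq\mathbb C(z)^m$. Write $\|\lambda\|^2=\sum\kappa_i^2+\sum\delta_j^2$.

**Theorem 1.** *Let $\lambda=(\kappa,\delta)\in\Lambda$.*

*(a) $\mathcal D_\lambda=\{\tau_\lambda\ne0\}$, where $\tau_\lambda$ is the determinant (4) below. The multiplier is unique, and $T_\lambda$ is an isomorphism from $\mathcal D_\lambda$ onto $\mathcal D_{-\lambda}\subset\mathcal M(a+\kappa,\theta+\delta)$. Also $T_\mu T_\lambda=T_{\lambda+\mu}$ wherever the left side is defined.*

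*(b) If $(m,n)\neq(2,1)$, then $\mathcal D_\lambda$ is dense in $\mathcal M(a,\theta)$.*

*(c) Near each point of $\mathcal D_\lambda$, the coefficients of $T_\lambda A$ are quotients, with a common denominator, of polynomials of degree at most $m^2\|\lambda\|^2+1$ in the entries of $A_1,\dots,A_n$. In particular, the $s$-th iterate $T_{s\lambda}$ has degree $O(s^2)$.*

*(d) For every irreducible $A$ there is $\nu\in\mathbb Z^m$, with $\sum\nu_j=0$ and $|\nu_j|\le n(m-1)/2$, such that $A\in\mathcal D_{(\kappa,\delta+\nu)}$. For reducible $A$, the set $\{\mu:A\in\mathcal D_\mu\}$ lies in a half-space, so no uniformly bounded correction is possible.*

Part (a) is an explicit form of the criterion of [AB2]. Parts (a) and (b) recover Borodin's theorem, apart from the case $(m,n)=(2,1)$, where it can fail (§2.3). Parts (c) and (d) are, to my knowledge, new. The proof of (d) adapts Bolibrukh's argument for Fuchsian systems [AnB].

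### 1.4 The continuum limit

Let $z-B_1,\dots,z-B_n$ be right divisors of $A$ whose spectra partition the roots. For $k\in\mathbb Z^n$, let $\lambda(k)$ have $\kappa=-k_i$ on $\operatorname{Sp}B_i$ and all $\delta_j=\sum k_i$. Let $z-B_i(k)$ be the right divisor of $T_{\lambda(k)}A$ with spectrum $\operatorname{Sp}B_i-k_i$. For these lattice elements $A_0$ need not be diagonal.

This definition makes sense for a dense set of data $(A_0,B_1,\dots,B_n)$, which we call *general*. The $B_i(k)$ are rational functions of the data, and they solve the difference Schlesinger equations [B, §§3–4].

Fix distinct $y_1,\dots,y_n\in\mathbb C$ and arbitrary matrices $\mathcal B_1,\dots,\mathcal B_n,\mathcal B_\infty$. Consider
$$\mathcal Y'=\mathcal B(\zeta)\mathcal Y,\qquad \mathcal B(\zeta)=\mathcal B_\infty+\sum_i\frac{\mathcal B_i}{\zeta-y_i}.\tag{1}$$
Let $\mathcal B_i(t)$ solve the Schlesinger equations with $\mathcal B_i(y)=\mathcal B_i$. These equations express the flatness of
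$$\Omega=\mathcal B_\infty\,d\zeta+\sum_i\mathcal B_i(t)\,d\log(\zeta-t_i).\tag{2}$$
For $h>0$ put
$$\beta_i(k)=\frac{y_i}h-k_i-B_i(k),\qquad \beta_i=\beta_i(0),\qquad\beta_\infty=\frac{A_0-I}h,\qquad \eta=h+\max_{i\in\{1,\dots,n,\infty\}}\|\beta_i-\mathcal B_i\|.$$

Borodin's conjecture is that, for generic $\mathcal B$ and every $x\in\mathbb R^n$,
$$\beta_i([x/h])\to\mathcal B_i(y-x)\qquad(\eta\to0).$$
The arXiv version of [B] centers with $x_i/h$ instead of $k_i=[x_i/h]$. Taking traces shows that the integer part is needed.

Let $\mathcal C$ be the set of $x\in\mathbb R^n$ such that $t=y-x$ satisfies $t_i-t_j>0$ whenever $y_i-y_j$ is real and positive. This set is open and convex and contains $0$. It is all of $\mathbb R^n$ if the $y_i$ have distinct imaginary parts.

**Theorem 2.** *The $\mathcal B_i(t)$ continue meromorphically to a neighborhood of $y-\mathcal C$. Let $K\subset\mathcal C$ be a compact set such that they have no pole on $y-K$. There are $\eta_0,C>0$ with the following property. If $\eta\le\eta_0$, $k\in\mathbb Z^n$ and $hk\in K$, then the rational functions $B_i(k)$ are regular at the initial data, and*
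$$\|\beta_i(k)-\mathcal B_i(y-hk)\|\le C\eta .$$

No genericity is assumed, and there may be poles between $0$ and $K$.

Now take any $x\in\mathbb R^n$ for which the $t_i=y_i-x_i$ are distinct. Assume that each $\mathcal B_i$, $i\le n$, is *nonresonant*: no two of its eigenvalues differ by a nonzero integer.

A *line* will mean a horizontal line through some $y_i$. On each line choose a closed segment containing its points $y_i,t_i$ in the interior, and let $\Sigma$ be the union of these segments. When discussing one line, we renumber so that its points, from left to right, are $y_1,\dots,y_r$ and $t_{\sigma(1)},\dots,t_{\sigma(r)}$.

Fix a fundamental solution $\mathcal Y$ of (1) just above the line. Let $M_j$ be its monodromy matrix for the loop that descends to $y_j$ and circles it counterclockwise. Call $q\in(S^1)^n$ *admissible* if the following two conditions hold.

**(i)** On each line the spectra of the $q_jM_j$ are pairwise disjoint, and there are matrices $M_j'$, with the same characteristic polynomials as the $M_j$, such that identically in $w$
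$$(I-wq_rM_r)\cdots(I-wq_1M_1)=(I-wq_{\sigma(r)}M'_{\sigma(r)})\cdots(I-wq_{\sigma(1)}M'_{\sigma(1)}).\tag{3}$$
Let $L_j$ be the matrix with $e^{2\pi\mathrm iL_j}=M_j'$ and the same spectrum as $\mathcal B_j$.

**(ii)** There is a holomorphic $g:\mathbb P^1\setminus\Sigma\to GL_m$ with $g(\infty)=I$ and the following behavior on each line. From above, $g\mathcal Y$ extends holomorphically and invertibly across all points other than the $t_j$. The function $H_j=g\mathcal Y\,(\zeta-t_j)^{-L_j}$ extends in the same way across $t_j$.

By Liouville's theorem $M'$ and $g$ are unique, and $g$ transforms (1) into the system with coefficient
$$\mathcal B_\infty+\sum_j\frac{\mathcal B^q_j}{\zeta-t_j},\qquad \mathcal B_j^q=H_j(t_j)L_jH_j(t_j)^{-1}.$$
Thus (ii) is the solvability of the Riemann–Hilbert problem with the new monodromy $M'$.

**Theorem 3.** *(a) Suppose that along a sequence $\eta\to0$, $hk\to x$ and $q_j^h:=e^{-2\pi\mathrm i\operatorname{Re}y_j/h}\to q_j$, with $q$ admissible. Then the $B_j(k)$ are eventually regular at the initial data, and $\beta_j(k)\to\mathcal B_j^q$.*

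*(b) Suppose $x\notin\mathcal C$. For $(\mathcal B_1,\dots,\mathcal B_n,\mathcal B_\infty)$ in a dense open set, and for every family of initial data with $\eta\to0$ as $h\to0$, the tuple $(\beta_j([x/h]))_j$ has no limit.*

The map (3) is the refactorization Yang–Baxter map [V]. For two factors, its limits as $q_2/q_1\to0$ and $\infty$ are the two braid moves, which describe continuation around the collision on either side. The discrete flow passes through the collision and selects a value on the unit circle instead.

Throughout, a matrix function is a *unit* at a point if it is holomorphic and invertible there.

## 2. Proof of Theorem 1

For $s\ge0$ put $P_s(z)=A(z+s-1)\cdots A(z)$ and $P_{-s}(z)=P_s(z-s)^{-1}$. Then $P_s(z+1)A(z)=A(z+s)P_s(z)$ for all $s\in\mathbb Z$.

**Lemma 1.** *Let $R\in GL_m(\mathbb C(z))$. The matrix $\tilde A=R(z+1)AR^{-1}$ is a polynomial whose determinant has exactly the simple roots $a_i+\kappa_i$ if and only if*

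**(L)** *$RP_{-\kappa_i}^{-1}$ is a unit on $a_i+\mathbb Z$ for each $i$, and $R$ is a unit at all other points of $\mathbb C$.*

*Proof.* With $H=RP_{-\kappa_i}^{-1}$ we have $\tilde A(z)=H(z+1)A(z-\kappa_i)H(z)^{-1}$, so (L) is sufficient.

Conversely, $\tilde A(z)$ and $A(z-\kappa_i)$ are units at every $z\in a_i+\mathbb Z$ other than $a_i+\kappa_i$. For such $z$, the matrix $H$ is a unit at $z$ if and only if it is a unit at $z+1$. It is a unit far to the left and far to the right, hence on the whole class. The same argument applies to $R$ on the other classes. ∎

The orders of $\det R$ prescribed by (L) add up to $-\sum\kappa_i$. Let $\mathcal L$ be the $\mathbb C[z]$-module of rational row vectors $r$ such that $rP_{-\kappa_i}^{-1}$ is holomorphic on $a_i+\mathbb Z$ for each $i$, and $r$ is holomorphic elsewhere in $\mathbb C$.

### 2.1 Part (a)

Normalize $\hat Y=\sum\hat Y_sz^{-s}$ to have diagonal part $I$. Let the column $v_i$ and the row $w_i$ span the right and left kernels of $A(a_i)$. Write $\mathbf e_j$ for the standard rows and $[\,\cdot\,]_+$ for the polynomial part. Define rows $f$ and functionals $\phi$, each with a *level* $s$:
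$$\begin{aligned}
f&=\frac{w_iP_s(a_i+1)^{-1}}{z-a_i-1-s}&&(0\le s<\kappa_i),\\
f&=[z^s\mathbf e_j\hat Y^{-1}]_+&&(0\le s<\delta_j),\\
\phi(r)&=r(a_i-s)P_{-s}(a_i)v_i&&(0\le s<-\kappa_i),\\
\phi(r)&=\text{the coefficient of }z^{-1-s}\text{ in }(r\hat Y)_j&&(0\le s<-\delta_j).
\end{aligned}$$
Since $\lambda\in\Lambda$, there are equally many rows and functionals. Put
$$\tau_\lambda=\det\big(\phi_\gamma(f_\alpha)\big).\tag{4}$$

The vectors $w_iP_s(a_i+1)^{-1}$ and $P_{-s}(a_i)v_i$ span, respectively, the left kernel of $P_{-\kappa_i}^{-1}$ at $a_i+1+s$ and the right kernel of $P_{-\kappa_i}$ at $a_i-s$. Also
$$[z^s\mathbf e_j\hat Y^{-1}]_+\hat Y=z^s\mathbf e_j+O(1/z).$$
So the $f_\alpha$ form a basis of the rows that have only the poles allowed in $\mathcal L$ and satisfy $(r\hat Y)_j=O(z^{\max(\delta_j,0)-1})$. The functionals impose the remaining conditions for
$$r\in\mathcal L,\qquad r\hat Yz^{-\delta}=O(1/z).\tag{5}$$
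Thus $\tau_\lambda=0$ if and only if (5) has a nonzero solution.

If a multiplier $R$ exists and $r$ solves (5), then $rR^{-1}$ is entire and vanishes at infinity, so $r=0$. Hence $\tau_\lambda\ne0$. Applied to the rows of the difference of two multipliers, this also proves uniqueness.

Conversely, let $\tau_\lambda\ne0$. Define the $j$-th row $r$ of $R$ as follows.

- If $\delta_j\ge0$, take $r=[z^{\delta_j}\mathbf e_j\hat Y^{-1}]_++\sum c_\alpha f_\alpha$ with all $\phi_\gamma(r)=0$.
- If $\delta_j<0$, take $r=\sum c_\alpha f_\alpha$ such that the coefficient of $z^{\delta_j}$ in $(r\hat Y)_j$ is $1$ and the other functionals vanish.

These rows lie in $\mathcal L$, and $R\hat Yz^{-\delta}=I+O(1/z)$. At every finite point, $\det R$ has at least the order prescribed by (L). Its degree is $\sum\delta_j=-\sum\kappa_i$, so equality holds everywhere. Hence (L) holds and $R$ is a multiplier.

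By Cramer's rule, $R$ depends regularly on $A\in\mathcal D_\lambda$. The series $R\hat Yz^{-\delta}$ diagonalizes $T_\lambda A$, so products and inverses of multipliers are multipliers. This proves (a).

### 2.2 Part (c)

Here degrees refer to the entries of $A_1,\dots,A_n$. Write $D=z^n\sum D_sz^{-s}$. The coefficient of $z^{n-s}$ in $A\hat Y=\hat Y(z+1)D$ determines $[A_0,\hat Y_s]-D_s$ from the earlier coefficients. By induction, $\hat Y_s$, $D_s$ and the $s$-th coefficient of $\hat Y^{-1}$ have degree at most $s$.

On $\mathcal M(a,\theta)$ the polynomial $\det A$ is fixed, so $A(z)^{-1}$ has degree at most $m-1$. Near a given point, take $v_i$ and $w_i$ to be a nonzero column and a nonzero row of $\operatorname{adj}A(a_i)$.

Give weight $(m-1)(s+1)$ to each functional of level $s$ and to each row of the first type of level $s$. Give weight $s$ to a row $[z^s\mathbf e_j\hat Y^{-1}]_+$. From the formulas, $\deg f$ is at most the weight of $f$, and $\deg\phi(f)$ is at most the sum of the two weights.

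Since $1+\dots+|p|\le p^2$ for integers $p$, the total weight in (4) is at most $(m-1)\|\lambda\|^2$. Cramer's rule gives
$$\deg\tau_\lambda\le(m-1)\|\lambda\|^2,\qquad \deg(\tau_\lambda R)\le(m-1)\|\lambda\|^2+\max|\delta_j|\le m\|\lambda\|^2 .$$
Finally, $\det R$ does not depend on $A$, and
$$\tau_\lambda^m\,T_\lambda A=\frac{(\tau_\lambda R)(z+1)\,A(z)\operatorname{adj}(\tau_\lambda R)(z)}{\det R(z)}.$$
The right side has degree at most $m^2\|\lambda\|^2+1$.

### 2.3 Part (d)

**Lemma 2.** *For every $A$ and $\lambda$ there is $\nu\in\mathbb Z^m$ with $\sum\nu_j=0$ such that $\tilde A=T_{(\kappa,\delta+\nu)}A$ exists and $\deg_z\tilde A_{jl}\le n+\nu_j-\nu_l$ for all $j,l$.*

*Proof.* We construct a Popov basis. Order the monomials $z^s\mathbf e_j$ lexicographically by $(s,j)$, and consider the leading monomials of the nonzero elements of $\mathcal L\hat Yz^{-\delta}$.

For some nonzero polynomial $\psi$ we have $\psi\mathbb C[z]^m\subset\mathcal L\subset\psi^{-1}\mathbb C[z]^m$. So the leading monomials are bounded below. Every $j$ occurs, as one sees from $\psi[z^s\mathbf e_j\hat Y^{-1}]_+$ with $s$ large. They therefore form a set $\{z^s\mathbf e_j:s\ge\nu_j\}$.

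For each $j$ choose an element with leading term $z^{\nu_j}\mathbf e_j$. By finitely many subtractions, remove from it all other monomials belonging to this set. Division by leading terms shows that these $m$ elements form a basis. The matrix $F$ with these rows satisfies
$$Fz^{-\nu}=I+O(1/z),\qquad z^{-\nu}F\in GL_m(\mathbb C[[1/z]]).$$
The second statement holds because the constant term is unitriangular.

The rows of $R=Fz^\delta\hat Y^{-1}$ form a basis of $\mathcal L$. Localizing at each point gives (L). Moreover $R\hat Yz^{-\delta-\nu}=I+O(1/z)$, and the degree of $\det R$ gives $\sum\nu_j=0$. Finally,
$$\tilde A=F(z+1)(z+1)^\delta D(z)z^{-\delta}F(z)^{-1}=(z+1)^\nu\, O(z^n)\,z^{-\nu}.\qquad∎$$

Sort the $\nu_j$. If two consecutive values differ by more than $n$, then $\tilde A$ is block triangular, so $A$ is reducible. Otherwise $\sum\nu_j=0$ gives $|\nu_j|\le n(m-1)/2$. This proves the first claim of (d).

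Now let $V$ be an invariant subspace of dimension $r$. Choose $U\in GL_m(\mathbb C[z])$ whose first $r$ columns span $V$, and let $p$ be the wedge product of these columns. The polynomial $U(z+1)^{-1}AU$ is block triangular. Hence
$$(\wedge^rA)\,p=c(z)\,p(z+1),\qquad c=\mathrm{const}\prod_{i\in\mathcal I}(z-a_i)$$
for some set $\mathcal I$.

Because the $\rho_j$ are distinct, the rank one systems $D_{jj}=\rho_jz^n(1+\theta_j/z+\cdots)$ are pairwise non-isomorphic over $\mathbb C((1/z))$. Over this field, $V$ is therefore spanned by the columns of $\hat Y$ indexed by some set $\mathcal J$ of size $r$. So $p$ is their wedge product times a scalar series $f$ of degree $\deg p$, and
$$c=\frac{f(z)}{f(z+1)}\prod_{j\in\mathcal J}D_{jj}.$$
Comparing subleading coefficients gives
$$\sum_{\mathcal I}a_i+\sum_{\mathcal J}\theta_j=\deg p\ge0.\tag{6}$$

If $A$ has a $\lambda$-multiplier $R$, then $RV$ is invariant for $T_\lambda A$, with the same $\mathcal J$. It also has the same $\mathcal I$, since $c$ is multiplied by $\varphi(z+1)/\varphi(z)$ for a rational $\varphi$. Applying (6) to $T_\lambda A$ gives
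$$\sum_{\mathcal I}\kappa_i+\sum_{\mathcal J}\delta_j\ge-\deg p.$$
The left side is a nonzero linear form on $\Lambda$, because $0<r<m$. This proves (d).

**The exceptional case.** Let $(m,n)=(2,1)$ and $\theta=(1-a_1,-1-a_2)$. Every point of $\mathcal M(a,\theta)$ has the form
$$A=A_0\begin{pmatrix}z-a_1+1&-b\\-c&z-a_2-1\end{pmatrix},\qquad bc=a_1-a_2-1.$$
With $u=\rho_2c/(\rho_2-\rho_1)$ and $p=(z-a_1+bu,\ u)^T$, one checks that $Ap=\rho_1(z-a_1)p(z+1)$. Hence $\mathcal D_\lambda$ is empty whenever $\kappa_1+\delta_1\le-2$. So the exception in (b) is necessary.

### 2.4 Part (b)

Let $\mathcal M(a)=\bigcup_\theta\mathcal M(a,\theta)$ and $N=mn(m-1)$. Normalize the kernel vectors so that $\operatorname{res}_{a_i}A^{-1}=v_iw_i$.

On polynomials $X=X_1z^{n-1}+\dots+X_n$, consider the linear map $X\mapsto(w_iX(a_i))_i$. If $X$ is in its kernel, then $A^{-1}X$ is entire and decays, so $X=0$. By dimension, the map is bijective.

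The differential of $\det A(a_i)$ is a nonzero multiple of $w_iX(a_i)v_i$. Hence $\mathcal M(a)$ is smooth of dimension $N$. On it $\sum\theta_j=-\sum a_i$, so every component of $\mathcal M(a,\theta)$ has dimension at least $N-m+1$.

*Claim.* For $j\ne l$, the set $Z_{jl}=\{A\in\mathcal M(a,\theta):(A_1)_{jl}=0\}$ has dimension at most $N-m$.

The bound holds wherever the $m$ functions $\theta_1,\dots,\theta_{m-1},(A_1)_{jl}$ have independent differentials on $\mathcal M(a)$. A nontrivial combination of them has the form $\operatorname{tr}(\xi A_0^{-1}A_1)$, where $\xi$ is a nonscalar sum of a diagonal matrix and a multiple of the matrix unit $E_{lj}$. By the residue theorem, its differential is
$$X\mapsto\sum_iw_iX(a_i)\,\xi v_i .$$
This vanishes on the tangent space only if every $v_i$ is an eigenvector of $\xi$.

A subspace of dimension $r$ contains at most $nr$ of the $v_i$, because the restriction of $A$ to it has an $r\times r$ minor of degree exactly $nr$. So the $v_i$ span $\mathbb C^m$, and such a $\xi$ is diagonalizable, by a matrix $I+cE_{lj}$.

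The $v_i$ then lie in $V_1\cup V_2$ for a nontrivial splitting $\mathbb C^m=V_1\oplus V_2$ belonging to one of finitely many one-parameter families. Exactly $nm_s$ of them lie in $V_s$, where $m_s=\dim V_s$. By Liouville's theorem, the lines $\mathbb Cv_i$ determine $A$. The locus of dependent differentials therefore has dimension at most
$$nm_1(m_1-1)+nm_2(m_2-1)+1\le N-2n(m-1)+1\le N-m.$$
The last inequality uses $(m,n)\ne(2,1)$. This proves the claim.

If $A\notin\mathcal D_\lambda$, the vector $\nu$ of Lemma 2 is nonzero and has sum zero. So $\nu_l-\nu_j\ge2$ for some $j,l$, and $T_{(\kappa,\delta+\nu)}A$ lies in the set $Z_{jl}$ for the shifted parameters. By (a), the complement of $\mathcal D_\lambda$ is thus covered by countably many constructible sets of dimension at most $N-m$. It contains no component of $\mathcal M(a,\theta)$. ∎

## 3. Analytic tools

### 3.1 Rescaling

Put $\zeta=hz$ and
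$$\mathsf A(\zeta)=\frac{A(z)}{\prod_i(z-y_i/h)}=A_0+h\sum_i\frac{b_i}{\zeta-y_i}.$$
The polynomial $z-B_i$ is a right divisor of $A$ if and only if $\sum_sA_sB_i^{n-s}=0$. With $B_i=y_i/h-\beta_i$, this reads
$$b_i=\Big(A_0+h\sum_{j\ne i}b_j(y_i-y_j-h\beta_i)^{-1}\Big)\beta_i .\tag{7}$$
Suppose $\beta_\infty$ is bounded, the poles stay separated, and $h$ is small. Given bounded $\beta_i$, (7) is a linear system for the $b_i$ that is close to the identity. Given bounded $b_i$, it can be solved for the $\beta_i$ by contraction. In both directions $b_i=\beta_i+O(h)$.

Write $t_i^h=y_i-hk_i$, and assume that these points stay separated.

**Lemma 3.** *Take general data with $\eta$ small. Suppose $\mathsf R(\zeta)$ is rational, $\mathsf R(\infty)=I$, and*
$$\tilde{\mathsf A}(\zeta):=\mathsf R(\zeta+h)\mathsf A(\zeta)\mathsf R(\zeta)^{-1}=A_0+h\sum_i\frac{\tilde b_i}{\zeta-t^h_i}$$
*with bounded $\tilde b_i$. Put $\tilde A(z)=\prod_i(z-t_i^h/h)\,\tilde{\mathsf A}(hz)$, and suppose that $\det\tilde A$ has the roots $\bigcup_i(\operatorname{Sp}B_i-k_i)$. Then $\beta_i(k)=\tilde b_i+O(h)$.*

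*Proof.* The rational matrix
$$\mathsf R(hz)\prod_i\frac{\Gamma(z-y_i/h+k_i)}{\Gamma(z-y_i/h)}$$
is a $\lambda(k)$-multiplier, so $\tilde A=T_{\lambda(k)}A$. By (7), $\tilde A$ has right divisors $z-t_i^h/h+\tilde b_i+O(h)$. Their spectra must be $\operatorname{Sp}B_i-k_i$, so they are the $z-B_i(k)$ [B, Lemma 3.3]. ∎

Define $\mathsf P_N(\zeta)=\mathsf A(\zeta+(N-1)h)\cdots\mathsf A(\zeta)$ for $N\ge0$, and $\mathsf P_{-N}(\zeta)=\mathsf P_N(\zeta-Nh)^{-1}$. Let $\Phi(\zeta',\zeta)$ be the transport matrix of (1) along the segment from $\zeta$ to $\zeta'$.

Away from the $y_i$ we have $\mathsf A(\zeta)=\Phi(\zeta+h,\zeta)+O(h\eta)$. Telescoping gives
$$\mathsf P_N(\zeta)=\Phi(\zeta+Nh,\zeta)+O(\eta),\tag{8}$$
uniformly for segments of bounded length at a fixed positive distance from the $y_i$.

### 3.2 Gluing

We use finite covers $\{U_\alpha\}$ of $\mathbb P^1$ in which only $U_\infty$ is unbounded. A *trivialization* of a holomorphic cocycle $G_{\alpha\gamma}$ is a family of units $H_\alpha$ on $U_\alpha$ with $H_\alpha G_{\alpha\gamma}=H_\gamma$ and $H_\infty(\infty)=I$. It is unique if it exists.

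We use the following standard theorem.

**Fact** ([M]; see also [S, §I.5]). *Suppose a cocycle depends holomorphically on a parameter in a connected complex manifold and is trivial for one value. Then it is trivial exactly off a proper analytic subset $Z$. The trivialization is holomorphic in the parameter off $Z$ and meromorphic along $Z$.*

**Lemma 4.** *On a fixed cover, a cocycle with $\|G_{\alpha\gamma}-I\|\le\epsilon$, for $\epsilon$ small, has a trivialization $I+O(\epsilon)$.*

*Proof.* Take a partition of unity $\chi_\gamma$ and put $F_\alpha=\sum_\gamma\chi_\gamma G_{\gamma\alpha}=I+O(\epsilon)$. Then $F_\alpha G_{\alpha\gamma}=F_\gamma$. So $\mu=\bar\partial F_\alpha\cdot F_\alpha^{-1}$ is globally defined, compactly supported in $\mathbb C$, and $O(\epsilon)$. A Neumann series in the sup norm solves
$$W(\zeta)=I-\frac1\pi\int\frac{W(\xi)\mu(\xi)}{\zeta-\xi}\,d^2\xi ,$$
with $W=I+O(\epsilon)$. Since $\bar\partial W=-W\mu$, the matrices $H_\alpha=WF_\alpha$ are holomorphic and form a trivialization. ∎

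Suppose $G$ has a trivialization $H$, and $G'=G+O(\epsilon)$ is another cocycle. Apply Lemma 4 to $H_\alpha G'_{\alpha\gamma}H_\gamma^{-1}$ on a slightly smaller cover. This shows that $G'$ has a trivialization $H+O(\epsilon)$.

## 4. Proof of Theorem 2

We describe both flows by cocycles made of transport matrices of the *initial* linear system. The nonlinear solution at intermediate times never enters the estimate.

### Step 1: the continuous cocycle

On each line, the points $y_j$ cut out open intervals, the *$y$-gaps*, numbered $0,\dots,r$ from the left. Define the $t$-gaps in the same way.

Let $x\in\mathcal C$ and $t=y-x$. A *chart* is an open set $U\subset\mathbb P^1$ together with a real shift $s$ such that:

- $s=0$ if $U$ is unbounded;
- $t_i+s=y_i$ whenever $t_i\in\overline U$;
- if $\zeta\in\overline U$ lies in the $j$-th $t$-gap of a line, then $\zeta+s$ lies in the $j$-th $y$-gap.

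The $t_i$ and the $y_i$ are in the same order on each line, so the charts cover $\mathbb P^1$. On an overlap, either the two shifts agree or the segment $[\zeta+s_\gamma,\zeta+s_\alpha]$ avoids all the $y_i$. Hence
$$G_{\alpha\gamma}(\zeta)=\Phi(\zeta+s_\alpha,\zeta+s_\gamma)$$
is a cocycle. It defines a bundle $E_x$ that does not depend on the choice of charts. For $x=0$ the whole sphere is a chart, so $E_0$ is trivial.

Fix $x^0\in\mathcal C$. Choose a finite cover by charts consisting of $U_\infty$, small discs $U_i$ centered at the $t_i^0$ with disjoint closures, and further discs. We require that $t_i^0$ lie in the closure of $U_i$ only.

Set $s_i=x_i$ and keep the other shifts fixed. Then $G_{\alpha\gamma}$ is holomorphic in $x$ on a small complex polydisc $\Delta$ around $x^0$. For real $x$ it represents $E_x$.

### Step 2: identification with the Schlesinger flow

Suppose the cocycle is trivial for some $x\in\Delta$. Let $H_\alpha(\zeta,x)$ be its trivialization off $Z\subset\Delta$.

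For local fundamental solutions $\mathcal Y$ of (1), the matrices $H_\alpha\mathcal Y(\zeta+s_\alpha)$ differ on overlaps by right factors independent of $\zeta$ and $x$. Therefore
$$dH_\alpha\,H_\alpha^{-1}+H_\alpha\mathcal B(\zeta+s_\alpha)H_\alpha^{-1}\,d(\zeta+s_\alpha)$$
is a global flat form. By Liouville's theorem it has the form (2), with
$$\mathcal B_i(t)=H_i(t_i,x)\,\mathcal B_i\,H_i(t_i,x)^{-1}.\tag{9}$$
So (9) is a meromorphic solution of the Schlesinger equations.

For $x^0=0$ our supposition holds, and (9) has the required initial value. The real points outside a proper analytic subset are dense in $\Delta\cap\mathbb R^n$, and there (9) depends only on $E_x$. So the supposition passes to any overlapping polydisc, and the two solutions agree on the overlap. Since $\mathcal C$ is connected, this gives the meromorphic continuation along $y-\mathcal C$.

We claim that $E_{x^0}$ is trivial whenever the $\mathcal B_i(t)$ are holomorphic at $y-x^0$. Shrink $\Delta$ so that they are holomorphic on $y-\Delta$. On each chart other than $U_1,\dots,U_n$, formula (2) gives
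$$\partial_{x_j}H_\alpha=\frac{\mathcal B_j(t)}{\zeta-t_j}H_\alpha .$$
This is an integrable linear system with holomorphic coefficients. Hence these $H_\alpha$ extend as units over all of $\Delta$.

The cocycle relation then extends $H_i^{\pm1}$ near $\partial U_i$, and Cauchy's formula extends them inside $U_i$. This proves the claim.

### Step 3: the discrete cocycle

By compactness of $K$, it suffices to treat $x=hk$ close to a fixed $x^0\in K$. After shrinking the cover slightly, the $H_\alpha^{\pm1}$ are uniformly bounded for such $x$.

Put $N_\alpha=[s_\alpha/h]$, so that $N_i=k_i$ and $N_\infty=0$. The closures of overlaps of distinct charts contain no $t_i$. Thus (8) gives
$$\mathsf P_{N_\alpha}\mathsf P_{N_\gamma}^{-1}=\mathsf P_{N_\alpha-N_\gamma}(\zeta+hN_\gamma)=G_{\alpha\gamma}+O(\eta).$$
By Lemma 4, this cocycle has a trivialization $H^h_\alpha=H_\alpha+O(\eta)$.

The products $H_\alpha^h\mathsf P_{N_\alpha}$ agree on overlaps. They define a meromorphic, hence rational, matrix $\mathsf R$ on $\mathbb P^1$ with $\mathsf R(\infty)=I$. On a slightly smaller cover,
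$$\tilde{\mathsf A}(\zeta)=H^h_\alpha(\zeta+h)\,\mathsf A(\zeta+hN_\alpha)\,H_\alpha^h(\zeta)^{-1}.$$

On the charts other than the $U_i$, this is a unit. On $U_i$ its only possible pole is a simple one at $t_i=t_i^h$, and its determinant has the same divisor as $\det\mathsf A(\zeta+hk_i)$. By (9),
$$\tilde b_i=H_i^h(t_i+h)\,b_i\,H_i^h(t_i)^{-1}=\mathcal B_i(t)+O(\eta).$$
Lemma 3 now proves the estimate for general data, with uniform constants.

A rational function on affine space that is bounded on a dense subset of an open set is regular on that open set. After decreasing $\eta_0$, regularity and the estimate therefore hold for all data. ∎

## 5. Proof of Theorem 3

It suffices to prove (a) for general data. Indeed, suppose some $B_j(k)$ were singular at the given data infinitely often. Arbitrarily small perturbations would give a sequence of general data with $\beta_j(k)$ unbounded, a contradiction. At regular data we approximate by general data and use continuity.

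In Steps 1–3 we work in a fixed thin closed strip $S$ around one line. Let $\mathcal Y_j$ be the continuation of $\mathcal Y$ through the $j$-th $y$-gap. Below the line, $\mathcal Y_{j-1}=\mathcal Y_jM_j$. The use of solutions between consecutive poles, and of their connection matrices, follows Krichever [K].

### Step 1: exact solutions in the gaps

We construct meromorphic solutions $Y_j$ of $Y(\zeta+h)=\mathsf A(\zeta)Y(\zeta)$ on $S$. They will be units and converge uniformly to $\mathcal Y_j$ on each compact subset of $S$ that meets the line only in the $j$-th $y$-gap.

Pick a point $c_j$ in this gap, and a smooth function $\chi$ supported in $(-1,1)$ with $\sum_N\chi(s+N)=1$. For $\zeta$ in a slightly wider strip $S'$ with $|\operatorname{Re}(\zeta-c_j)|<2h$, put
$$\Psi(\zeta)=\sum_{N\in\mathbb Z}\chi\Big(\frac{\operatorname{Re}(\zeta-c_j)}h+N\Big)\,\mathsf P_N(\zeta)^{-1}\mathcal Y_j(\zeta+Nh).$$
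This is a smooth solution of the difference equation.

Only terms with $|N|\le3$ contribute, and each satisfies $\mathsf P_N(\zeta)^{-1}\mathcal Y_j(\zeta+Nh)=\mathcal Y_j(\zeta)+O(h\eta)$. Hence $\Psi=\mathcal Y_j+O(h\eta)$, and $\mu=\Psi^{-1}\bar\partial\Psi$ is $h$-periodic and $O(\eta)$.

The kernel $h^{-1}\cot(\pi(\zeta-\xi)/h)$ inverts $\bar\partial$ on the cylinder. Its $L^1$ norm over $S'/h\mathbb Z$, which has area $O(h)$, is $O(1)$. As in Lemma 4, we obtain a periodic $W=I+O(\eta)$ with $\bar\partial W=-\mu W$.

Then $Y_j=\Psi W$ is a holomorphic solution. Extend it along the strip by the difference equation. Estimate (8) gives the stated convergence.

### Step 2: exact connection matrices

We show that the $Y_j$ can be chosen so that
$$Y_{j-1}=Y_j\,\frac{I-v_jM_j^h}{1-v_j},\qquad v_j=e^{2\pi\mathrm i(\zeta-y_j)/h},\qquad M_j^h\to M_j.\tag{10}$$

Treat $j=1,\dots,r$ in turn. The matrix $Q=Y_j^{-1}Y_{j-1}$ is periodic. So it is a function of $v=v_j$ on an annulus $\varrho^{-1}\le|v|\le\varrho$, where $\varrho\to\infty$.

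Evaluate $Q$ near $\operatorname{Re}\zeta=\operatorname{Re}c_j$, transporting $Y_{j-1}$ from $\operatorname{Re}\zeta\approx\operatorname{Re}c_{j-1}$ by a product $\mathsf P_N$. At any point at most one factor of this product has a pole. That pole is simple and occurs only when $v=1$.

Thus $F=(1-v)Q$ is holomorphic. Also $Q=I+o(1)$ on the inner circle and $Q=M_j+o(1)$ on the outer circle. Cauchy's estimates give, uniformly in $s$,
$$F=\sum_sF_sv^s=I-vM_j+\sum_sE_sv^s,\qquad
\|E_s\|\le o(1)\cdot\begin{cases}\varrho^{s},&s\le0,\\ \varrho^{1-s},&s\ge1.\end{cases}$$

The map $X\mapsto M_j^{-1}(I+\sum E_sX^s)$ is therefore a contraction of a small fixed ball around $M_j^{-1}$. Its fixed point satisfies $X\to M_j^{-1}$ and $\sum F_sX^s=0$. So $F=\sum F_s(v^s-X^s)$ is right divisible by $v-X$.

Put $M_j^h=X^{-1}$. Then $U=F\,(I-vM_j^h)^{-1}$ is holomorphic on the annulus. It equals $I+o(1)$ on both boundary circles, hence everywhere. Replacing $Y_j$ by $Y_jU$ preserves the properties in Step 1 and gives (10).

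### Step 3: refactorization

Near a tuple of invertible matrices with pairwise disjoint spectra, the map
$$(X_1,\dots,X_r)\mapsto(I-wX_r)\cdots(I-wX_1)$$
is injective. Indeed, for two nearby factorizations of one polynomial, the ratio of the rightmost factors equals a ratio of the remaining products. The possible poles of the two sides are disjoint, so the ratio is $I$ by Liouville's theorem. Now use induction.

An injective holomorphic map between spaces of equal dimension is locally biholomorphic. So (3) persists under perturbation: it holds with $q_j^h$, $M_j^h$ and matrices $M_j'^{\,h}\to M_j'$. By nonresonance, $M_j'^{\,h}=e^{2\pi\mathrm iL_j^h}$ with $L_j^h\to L_j$.

On our line, $v_j=q_j^hw$ for a common variable $w$. Put $Q_j'=(I-v_jM_j'^{\,h})/(1-v_j)$, and define meromorphic solutions
$$Z_0=Y_0,\qquad Z_p=Z_{p-1}\big(Q'_{\sigma(p)}\big)^{-1}\qquad(1\le p\le r).$$
By (10) and the perturbed identity (3), $Z_r=Y_r$. Above the line $Z_p\to\mathcal Y$, and below it
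$$Z_p\to\mathcal Y_0\,(M'_{\sigma(p)}\cdots M'_{\sigma(1)})^{-1}.$$

### Step 4: gluing

With $u=(\zeta-t_j^h)/h$ and $L=L_j^h$, define
$$\Gamma_j^+=h^L\,\frac{\Gamma(u+L)}{\Gamma(u)},\qquad \Gamma_j^-=h^Le^{\pi\mathrm iL}\,\Gamma(1-u)\,\Gamma(1-u-L)^{-1}.$$
Both solve the difference equation with coefficient $I+hL/(\zeta-t_j^h)$. Since $k_j$ is an integer, $e^{2\pi\mathrm iu}=v_j$. The reflection formula gives
$$(\Gamma_j^+)^{-1}\Gamma_j^-=e^{\pi\mathrm iL}\,\frac{\sin\pi(u+L)}{\sin\pi u}=Q_j'.$$
By Stirling's formula, $\Gamma_j^+$ and $\Gamma_j^-$ converge locally uniformly to $(\zeta-t_j)^{L_j}$, continued from above through the right and the left side of $t_j$ respectively.

Cover $\Sigma$ by small discs centered on it and contained in the strips. Let each $t_j$ be the center of one disc and lie outside the closures of the others. Take these $n$ discs disjoint, with their horizontal diameters inside $\Sigma$. Let $U_\infty$ be the complement of a thin closed neighborhood of $\Sigma$. Define meromorphic matrices
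$$F_\alpha=\begin{cases}I&\text{on }U_\infty,\\ Z_p^{-1}&\text{on a disc centered in the }p\text{-th }t\text{-gap},\\ \Gamma_j^+Z_p^{-1}=\Gamma_j^-Z_{p-1}^{-1}&\text{on the disc centered at }t_j,\ j=\sigma(p).\end{cases}$$

Between two discs, the transition matrix $F_\alpha F_\gamma^{-1}$ is $I$, or $(\Gamma_j^+)^{\pm1}$ to the right of $t_j$, or $(\Gamma_j^-)^{\pm1}$ to its left. An overlap with $U_\infty$ meets a line only beyond the ends of $\Sigma$, where we use $Z_0=Y_0$ or $Z_r=Y_r$. So all transition matrices are eventually units, and they converge uniformly to a limit cocycle.

Condition (ii) is equivalent to the triviality of this limit cocycle. The trivialization is $g$ on $U_\infty$, the extension of $g\mathcal Y$ on the gap discs, and $H_j$ on the disc at $t_j$. Conversely, a trivialization gives $g=H_\alpha\lim F_\alpha$ off $\Sigma$.

By Lemma 4 there are trivializations $H_\alpha^h\to H_\alpha$. The matrix $\mathsf R=H_\alpha^hF_\alpha$ is rational, with $\mathsf R(\infty)=I$. On the three kinds of chart, $F_\alpha(\zeta+h)\mathsf AF_\alpha^{-1}$ equals
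$$\mathsf A,\qquad I,\qquad I+\frac{hL_j^h}{\zeta-t_j^h}$$
respectively. So $\tilde{\mathsf A}$ has the form required in Lemma 3, with
$$\tilde b_j=H_j^h(t_j^h+h)\,L_j^h\,H_j^h(t_j^h)^{-1}\to\mathcal B_j^q.$$

It remains to check the roots. Those of $\det\tilde A$ are $y_j/h-k_j-\operatorname{Sp}L_j^h$, and those of $\det A$ are $y_j/h-\operatorname{Sp}\beta_j$. The two multisets agree modulo $\mathbb Z$, because $A$ and $\tilde A$ differ by a rational gauge transformation.

For small $h$, roots with different indices $j$ are not congruent. On one line this follows from the disjointness in (i), and on different lines from the imaginary parts. Hence $\operatorname{Sp}L_j^h\equiv\operatorname{Sp}\beta_j$ modulo $\mathbb Z$. Both converge to the nonresonant spectrum of $\mathcal B_j$, so they are eventually equal. Lemma 3 now proves (a).

### Step 5: failure of convergence

Since $x\notin\mathcal C$, some line contains a pair with $y_i$ to the left of $y_j$ and $t_i$ to the right of $t_j$. Choose $h_0,h_1>0$ such that $q=q^{h_0}$ and $q^*=q^{h_1}$ each have distinct entries on every line, and $q_i/q_j\neq q_i^*/q_j^*$.

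By Dirichlet's simultaneous approximation theorem, both $q$ and $q^*$ are limit points of $q^h$ as $h\to0$. By (a), it suffices to show that, on a dense open set of tuples $\mathcal B$, both are admissible and $\mathcal B^q\ne\mathcal B^{q^*}$.

Normalize each $\mathcal Y$ to equal $I$ at a fixed point, so that the $M_j$ are holomorphic in $\mathcal B$. The refactorization (3) is a rational map [B, Lemma 4.3]. At $\mathcal B=0$ it has the solution $M'=M=I$, and it is regular there by Step 3.

So nonresonance and (i) hold for both $q$ and $q^*$ on the complement $\mathcal O$ of a proper analytic set, with $0\in\mathcal O$. The set $\mathcal O$ is connected. The two limit cocycles are holomorphic on $\mathcal O$ and equal $I$ at $0$. By the Fact, (ii) holds for both off a proper analytic subset of $\mathcal O$.

Next, $M'(q)\not\equiv M'(q^*)$ on $\mathcal O$. Take $\mathcal B_i=\epsilon X$ and $\mathcal B_j=\epsilon X'$ with $[X,X']\ne0$, and let all other coefficients vanish. Then $[M_i,M_j]=-4\pi^2\epsilon^2[X,X']+O(\epsilon^3)$, which is nonzero for small $\epsilon\ne0$. The other factors in (3) are scalar, so (3) reduces to
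$$q_i(M_i'-M_i)+q_j(M_j'-M_j)=0,\qquad M_jM_i=M_i'M_j'.$$
If one $M'$ served for two different ratios $q_i/q_j$, the first equation would give $M'=M$. The second would then give $[M_i,M_j]=0$, a contradiction. So $M'(q)\neq M'(q^*)$ on a dense open set.

Finally, suppose that $\mathcal B_\infty$ has distinct eigenvalues. The normalized formal solution at infinity is then unique [JMU, Proposition 2.1]. So $\mathcal B$ and $\mathcal B^q$ determine $g$, and hence the monodromy $M'$ of $g\mathcal Y$. Thus $M'(q)\ne M'(q^*)$ implies $\mathcal B^q\ne\mathcal B^{q^*}$. This proves (b). ∎

## References

- [AnB] D. V. Anosov, A. A. Bolibruch, *The Riemann–Hilbert Problem*, Vieweg, 1994.
- [AB1] D. Arinkin, A. Borodin, Moduli spaces of d-connections and difference Painlevé equations, *Duke Math. J.* 134 (2006).
- [AB2] D. Arinkin, A. Borodin, τ-function of discrete isomonodromy transformations and probability, *Compos. Math.* 145 (2009); arXiv:0706.3073.
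- [B] A. Borodin, Isomonodromy transformations of linear systems of difference equations, *Ann. of Math.* 160 (2004), 1141–1182; arXiv:math/0209144.
- [DH] T. Dreyfus, V. Heu, Degeneration from difference to differential Okamoto spaces for the sixth Painlevé equation, arXiv:2005.12805.
- [JMU] M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I, *Physica D* 2 (1981).
- [K] I. Krichever, Analytic theory of difference equations with rational and elliptic coefficients and the Riemann–Hilbert problem, *Russian Math. Surveys* 59 (2004), 1117–1154.
- [LTX] J. Lin, Q. Tang, X. Xu, Monodromy and isomonodromy for linear $q$-difference systems with coefficient matrix $Ax+B$, arXiv:2608.29520.
- [M] B. Malgrange, Sur les déformations isomonodromiques I, in *Mathématique et Physique*, Progr. Math. 37, Birkhäuser, 1983.
- [R] E. M. Rains, The (noncommutative) geometry of difference equations, arXiv:2504.16187.
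- [S] C. Sabbah, *Isomonodromic Deformations and Frobenius Manifolds*, Springer, 2007.
- [T] T. Takenawa, Algebraic entropy and the space of initial values for discrete dynamical systems, *J. Phys. A* 34 (2001).
- [V] A. P. Veselov, Yang–Baxter maps and integrable dynamics, arXiv:math/0205335.
- [VL] I. Vyugin, R. Levin, On the Riemann–Hilbert problem for difference and $q$-difference systems, arXiv:1702.08323.
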